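\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Singular polynomials for the groups $G(r,1,N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial with values in an irreducible representation $V^{\mu}$ of $G(r,1,N)$ is singular if all Dunkl operators send it to zero. Singular polynomials of isotype $\lambda$ correspond to homomorphisms between standard modules of the rational Cherednik algebra. Suppose that each component of $\lambda$ and of $\mu$ has at most one row. We prove, for all $r$ and $N$ and with no genericity assumption on the parameters, that such polynomials exist exactly when the nodes of $\lambda$ and $\mu$ can be matched so that an explicit ``drop'' takes admissible integer values and increases weakly along the rows of both. For arbitrary $\lambda$ and $\mu$ we bound the multiplicity from above and below by counting matchings. The bounds contain Dunkl's existence theorem for the symmetric groups. They also show that one isotype can occur $2^{h}$ times among the scalar singular polynomials of $G(3h,1,4h)$. The proof does not require any Jack polynomial to be free of poles.
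\end{abstract}
\maketitle

\section{Introduction}

Our subject is the common kernel of the Dunkl operators of the group $W=G(r,1,N)$, acting on vector-valued polynomials. Let $\mathbb{N}_0=\{0,1,2,\ldots\}$ and $\eta=e^{2\pi\mathrm{i}/r}$. The group $W$ is generated by $S_N$ and by elements $\theta_1,\ldots,\theta_N$ with $\theta_ix^{\alpha}=\eta^{\alpha_i}x^{\alpha}$ for $\alpha\in\mathbb{N}_0^N$. Put
\[
s_i=(i,i+1),\quad s_{ij}^{l}=\theta_j^{l}(i,j)\theta_j^{-l},\quad
\pi_{ij}=\frac1r\sum_{l=0}^{r-1}\theta_i^{l}\theta_j^{-l},\quad
J_i=\sum_{j>i}(i,j)\pi_{ij}.
\]
The irreducible modules $V^{\mu}$ are labeled by multipartitions $\mu=(\mu^{(0)},\ldots,\mu^{(r-1)})$ of $N$. A node $B$ of the diagram of $\mu^{(a)}$ has \emph{color} $a(B)=a$ and \emph{content} $c(B)$, its column number minus its row number. A basis of $V^\mu$ is indexed by the fillings of $\mu$ with $N,\ldots,1$ that decrease along rows and columns. If $i$ occupies $B$, then $\theta_i$ and $J_i$ act on the basis vector by $\eta^{a(B)}$ and $c(B)$.

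Fix complex parameters $\kappa$ and $k_a$ ($a\in\mathbb{Z}/r$). We assume throughout that $\kappa\neq0$; at $\kappa=0$ the operators below are simply $N$ operators of rank one.

\begin{definition}
Let $\cP(\mu)=\mathbb{C}[x_1,\ldots,x_N]\otimes V^{\mu}$, with the diagonal action of $W$. For $u\in V^{\mu}$ with $\theta_iu=\eta^{b}u$ let
\[
\cD_i(x^{\alpha}\otimes u)=(\alpha_i+rk_{b+\alpha_i}-rk_b)\frac{x^{\alpha}}{x_i}\otimes u
+\kappa\sum_{j\neq i}\sum_{l=0}^{r-1}\frac{x^{\alpha}-s_{ij}^{l}x^{\alpha}}{x_i-\eta^{l}x_j}\otimes s_{ij}^{l}u .
\]
An element of $\cP(\mu)$ is \emph{singular} if every $\cD_i$ annihilates it. The multiplicity of $V^{\lambda}$ in the space of singular elements is denoted by $m(\lambda,\mu)$.
\end{definition}

The spaces $\cP(\mu)$ are the standard modules of the rational Cherednik algebra, and $m(\lambda,\mu)=\dim\operatorname{Hom}(\cP(\lambda),\cP(\mu))$. The \emph{scalar} case is $\mu=((N),\emptyset,\ldots,\emptyset)$.

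For $r=1$ the scalar case is fully understood. Dunkl, de Jeu and Opdam \cite{DJO} showed that nonconstant singular polynomials exist precisely at the \emph{singular values of $S_N$}, the non-integers $\kappa=-m/n$ with $m\geq1$ and $2\leq n\leq N$. Dunkl constructed the polynomials in \cite{D1} and proved in \cite{D2} that there are no others. The operators for general $r$ are due to Dunkl and Opdam \cite{DO}. Griffeth \cite{G} found all submodules of $\cP(\mu)$ when the commuting operators of \cite{DO} have simple spectrum, and he proposed extending \cite{D1,D2} to arbitrary standard modules. For unrestricted parameters, necessary conditions for $m(\lambda,\mu)>0$ were given in \cite{GGJL}, and Gusenbauer \cite{Gu} solved the case $N=2$. Particular families of homomorphisms between standard modules, or between the related Specht modules, are constructed in \cite{BC,GSV,LM}.

The method of \cite{D1} is to prove that one well-chosen Jack polynomial has no pole. This is hard to generalize, because many Jack polynomials may acquire the same eigenvalues at a special parameter. We allow the poles and bound them all by a single degree function. This is done in Section 2. In Section 3 the bound is used to produce eigenfunctions with prescribed symmetry. Section 4 identifies the $W$-modules that they generate and treats the scalar case, and Section 5 collects consequences and open points.

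The results are stated in terms of the following objects. A \emph{row array} $A$ is a sequence of rows with $N$ nodes in all. In each row the nodes have one color, and the contents increase by $1$ from left to right. Nodes are read row by row, from left to right, and ``precedes'' refers to this order. The array $A(\lambda)$ lists the rows of $\lambda^{(0)}$ from the top down, then those of $\lambda^{(1)}$, and so on. Let $p$ be a pair of adjacent rows in one component of $\lambda$. The array $A_p(\lambda)$ is obtained from $A(\lambda)$ by moving the first node of the lower row, with its content, to the front of the upper row. For any node put
\[
\gamma(B)=r\bigl(\kappa c(B)-k_{a(B)}\bigr).
\]

\begin{definition}\label{pic}
A \emph{matching} of $A$ with $\mu$ is a bijection $\varphi$ from the nodes of $A$ to those of $\mu$ such that each \emph{drop} $\delta(B)=\gamma(B)-\gamma(\varphi B)$ satisfies
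\[
\delta(B)\in\mathbb{N}_0,\qquad \delta(B)\equiv a(B)-a(\varphi B)\pmod r .
\]
Suppose $\varphi B'$ lies immediately to the right of, or immediately below, $\varphi B$. The pair $(B,B')$ is a \emph{defect} if $\delta(B')<\delta(B)$, or if $\delta(B')=\delta(B)$ and $B'$ precedes $B$.

Let $\varphi$ be a matching whose drop increases weakly along each row of $A$. It is a \emph{picture} if it has no defect. It is a \emph{crossed picture} if it has exactly one defect, and this consists of two neighbors in a row of $A$ with equal drops.
\end{definition}

Let $\nu(y)=1$ for $y=\pm r\kappa$, let $\nu(0)=-2$, and let $\nu(y)=0$ otherwise. The \emph{degree} of a matching is
\begin{equation}\label{degphi}
\deg\varphi=\sum_{B,B'}\sum_{n}\nu\bigl(n+\gamma(\varphi B)-\gamma(\varphi B')\bigr).
\end{equation}
Here $n$ runs over the positive integers with $n\equiv a(\varphi B')-a(\varphi B)\pmod r$ and $n\leq\delta(B)-\delta(B')$, the last inequality being strict when $B$ precedes $B'$. We write $P(A)$ and $X(A)$ for the numbers of pictures and of crossed pictures. A subscript such as $\geq d$ restricts the degree.

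\begin{theorem}\label{rows}
Suppose each component of $\lambda$ and of $\mu$ has at most one row. Then $\cP(\mu)$ contains nonzero singular polynomials of isotype $\lambda$ if and only if there is a matching of $A(\lambda)$ with $\mu$ whose drop increases weakly along every row of $\lambda$ and along every row of $\mu$. The multiplicity $m(\lambda,\mu)$ is at most the number of these matchings, and at least the number of those of maximal degree.
\end{theorem}

\begin{theorem}\label{general}
Let $\lambda$ and $\mu$ be arbitrary, and put $A=A(\lambda)$. If $A$ has no picture then $m(\lambda,\mu)=0$. Otherwise let $d$ be the largest degree of a picture of $A$. Then
\[
P_{\geq d}(A)-X_{>d}(A)-\sum_{p}P_{>d}\bigl(A_p(\lambda)\bigr)\ \leq\ m(\lambda,\mu)\ \leq\ P(A).
\]
\end{theorem}

For example, take $r=2$, $N=4$, $\kappa=-\frac12$ and $k_0=k_1=0$, with $\mu=((4),\emptyset)$ and $\lambda=((2),(2))$. Send the row of color $0$ to the nodes of contents $0,3$, and the row of color $1$ to those of contents $1,2$. The drops along $\mu$ are $0,1,1,2$, so Theorem \ref{rows} applies. Indeed $x_1x_2(x_3^2+x_4^2)$ is singular.

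The necessity in Theorem \ref{rows} is a modest refinement of conditions in \cite{G,GGJL}; the new point is sufficiency. The theorem is an analogue of the criterion of Verma and Bernstein--Gelfand--Gelfand for maps between Verma modules, and of Abe's criterion \cite{A} for twisted Verma modules. For general shapes the two bounds of Theorem \ref{general} can differ, so we do not obtain a full classification in that case.

Our degree is modeled on the gradings of \cite{BKW,W}, although we use no results from these papers. Constructing homomorphisms by degree considerations is an idea found in \cite{LM}. The word ``picture'' is borrowed from Zelevinsky \cite{Z}.

\section{Intertwining formulae and poles}

Fix $\mu$. The operators
\begin{equation}\label{Z}
Z_i=\tfrac1r\,x_i\cD_i+\kappa J_i
\end{equation}
commute with each other and with the $\theta_j$. Up to a scalar factor and an additive function of $\theta_i$, they are the operators of \cite{DO}.

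\begin{definition}
A \emph{label} is a pair $L=(\alpha,C)$, where $\alpha\in\mathbb{N}_0^N$ and $C=(C_1,\ldots,C_N)$ enumerates the nodes of $\mu$, subject to one condition. If $C_j$ lies immediately to the right of or below $C_i$, then either $\alpha_i<\alpha_j$, or $\alpha_i=\alpha_j$ and $j<i$. The \emph{weight} of $L$ consists of
\[
a_i=a(C_i)+\alpha_i\in\mathbb{Z}/r,\qquad
\xi_i=\frac{\alpha_i+\gamma(C_i)}{r}+k_{a_i}\qquad(1\leq i\leq N).
\]
A \emph{class} is the set of all labels with a given weight.
\end{definition}

The weight determines $|\alpha|=\sum\alpha_i$, so classes are finite. Permutations act on $\alpha$ and $C$ simultaneously. The pair $s_iL$ fails to be a label exactly when $\alpha_i=\alpha_{i+1}$ and the nodes $C_i,C_{i+1}$ are neighbors. We also put
\[
\Phi L=\bigl((\alpha_2,\ldots,\alpha_N,\alpha_1+1),(C_2,\ldots,C_N,C_1)\bigr).
\]
The map $\Phi$ is a bijection from the set of labels onto the set of labels with $\alpha_N>0$. The weight of $\Phi L$ depends only on the weight of $L$.

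To separate the labels of a class we deform the parameters to
\[
\tilde\kappa=\kappa+t,\qquad \tilde k_a=k_a+2Nat\quad(0\leq a<r).
\]
Let $\tilde\xi_i$ be the deformed value of $\xi_i$. Let $R\subset\mathbb{C}(t)$ be the ring of rational functions regular at $t=0$, and let $\ord$ be the order of vanishing there. Write $\cP_R=R\otimes\cP(\mu)$, with the deformed operators acting on it.

Given $a_i$, the coefficient of $t$ in $\tilde\xi_i$ determines $c(C_i)-2Na(C_i)$. Hence it determines the color and content of $C_i$, and the constant term then determines $\alpha_i$. The order of the nodes on each diagonal is forced, so distinct labels have distinct deformed weights.

The intertwining operators are $\Phi=x_Ns_{N-1}\cdots s_1$ and
\[
\sigma_i=s_i-\frac{\tilde\kappa\,\pi_{i,i+1}}{Z_i-Z_{i+1}},
\]
where the second term is zero on the kernel of $\pi_{i,i+1}$. We need the following results of Griffeth \cite[Sections 4 and 5]{G}, translated to the present notation. They apply over $\mathbb{C}(t)$ because the deformed weights are distinct.

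\begin{proposition}\label{grif}
The space $\mathbb{C}(t)\otimes\cP(\mu)$ has a basis $\{\zeta_L\}$ indexed by the labels, with $\theta_i\zeta_L=\eta^{a_i}\zeta_L$ and $Z_i\zeta_L=\tilde\xi_i\zeta_L$. Each $\zeta_L$ equals $x^{\alpha}\otimes u_L$ plus terms whose monomials have the same degree and are lower in a fixed partial order. For each $\alpha$ the vectors $u_L$ form a basis of $V^{\mu}$.

The $\sigma_i$ satisfy the braid relations. Up to nonzero complex constants, $\Phi\zeta_L=\zeta_{\Phi L}$ and
\[
\sigma_i\zeta_L=
\begin{cases}
0 & \text{if } s_iL \text{ is not a label},\\
\zeta_{s_iL} & \text{if } s_iL \text{ is a label and } \alpha_i\leq\alpha_{i+1},\\
f_i(L)\,\zeta_{s_iL} & \text{if } \alpha_i>\alpha_{i+1}.
\end{cases}
\]
Here $f_i(L)=1-\tilde\kappa^2/(\tilde\xi_i-\tilde\xi_{i+1})^2$ if $a_i=a_{i+1}$, and $f_i(L)=1$ otherwise.
\end{proposition}

Put $n_{ij}=\alpha_i-\alpha_j$ for $i\leq j$ and $n_{ij}=\alpha_i-\alpha_j-1$ for $i>j$. Define the \emph{length} and the \emph{degree} of a label by
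\[
\ell(L)=\sum_{i,j}\max(0,n_{ij}),\qquad
\deg L=\sum_{i,j}\sum_{n}\nu\bigl(n+\gamma(C_i)-\gamma(C_j)\bigr),
\]
where $1\leq n\leq n_{ij}$ and $n\equiv a(C_j)-a(C_i)\pmod r$. Let $\omega_i=\nu(r\xi_i-r\xi_{i+1})$ if $a_i=a_{i+1}$, and $\omega_i=0$ otherwise. The number $\omega_i\in\{-2,0,1\}$ depends only on the class, and it is the same for $L$ and $s_iL$.

\begin{lemma}\label{deg}
Let $L$ be a label.
\begin{enumerate}
\item[(i)] $\ell(\Phi L)=\ell(L)$ and $\deg\Phi L=\deg L$.
\item[(ii)] If $\alpha_i<\alpha_{i+1}$, then $\ell(s_iL)=\ell(L)+1$ and $\deg s_iL=\deg L+\omega_i$.
\item[(iii)] If $\alpha_i\neq\alpha_{i+1}$, then $\ord f_i(L)=\omega_i$.
\item[(iv)] If $\alpha_i=\alpha_{i+1}$, then either $\omega_i=0$ and $s_iL$ is a label of the same degree, or $\omega_i=1$ and $s_iL$ is not a label.
\item[(v)] If $\omega_i=-2$, then $\ord(\tilde\xi_i-\tilde\xi_{i+1})=1$.
\end{enumerate}
\end{lemma}

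\begin{proof}
Regard $n_{ij}$ as attached to the ordered pair of nodes $(C_i,C_j)$. The map $\Phi$ changes none of these numbers, which gives (i).

In (ii) the only change in the ranges of summation is the new value $n=\alpha_{i+1}-\alpha_i$ for the pair $(C_{i+1},C_i)$. It satisfies the congruence exactly when $a_i=a_{i+1}$, and the argument of $\nu$ is then $r\xi_{i+1}-r\xi_i$.

For (iii) we may assume $a_i=a_{i+1}$. Consider the polynomials $\tilde\xi_i-\tilde\xi_{i+1}-\epsilon\tilde\kappa$ with $\epsilon\in\{0,\pm1\}$. They have degree at most one in $t$. If the coefficient of $t$ vanishes, then $C_i$ and $C_{i+1}$ have the same color and $c(C_i)-c(C_{i+1})=\epsilon$. The constant term is then $(\alpha_i-\alpha_{i+1})/r\neq0$. So each polynomial has order $0$ or $1$. At most one has order $1$, since $\kappa\neq0$. This proves (iii).

In (iv), nodes of different colors give the first alternative. If the colors agree, then $\xi_i-\xi_{i+1}=\kappa(c(C_i)-c(C_{i+1}))$. Two nodes of one component whose contents differ by at most $1$ are joined by a chain of steps to the right and down. Any intermediate node of such a chain would have the same entry of $\alpha$ and an index strictly between $i$ and $i+1$. Hence either the nodes are neighbors, or their contents differ by at least $2$. This proves (iv).

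Finally, $\omega_i=-2$ forces $\alpha_i\neq\alpha_{i+1}$ by (iv). So (v) follows from the proof of (iii).
\end{proof}

We measure poles by the function
\[
v\Bigl(\sum_Lc_L\zeta_L\Bigr)=\min_L\,(2\ord c_L+\deg L).
\]
Let $\cC$ be a class and let $f$ lie in the span of $\{\zeta_L:L\in\cC\}$. Proposition \ref{grif} and Lemma \ref{deg} give
\begin{equation}\label{val}
v(\Phi f)=v(f),\qquad v(\sigma_if)\geq v(f)+\omega_i,\qquad v\bigl((Z_i-\xi_i)f\bigr)\geq v(f)+2 .
\end{equation}
For instance, if $\alpha_i>\alpha_{i+1}$ then $v(\sigma_i\zeta_L)=2\omega_i+(\deg L-\omega_i)$.

Let $M_{\cC}$ be the intersection of this span with $\cP_R$. It is a free $R$-module of finite rank, stable under the $Z_i$. Suppose $\omega_i\neq-2$. Then on $M_{\cC}$ either $\pi_{i,i+1}$ vanishes, or the determinant of $Z_i-Z_{i+1}$ is a unit of $R$. In both cases $\sigma_i$ maps $M_{\cC}$ into $\cP_R$.

\begin{proposition}\label{basis}
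For each label $L$, with class $\cC$, there is $m_L\in M_{\cC}$ such that
\[
m_L=\zeta_L+\sum_{\ell(L')<\ell(L)}c_{L'}\zeta_{L'},\qquad v(m_L)=\deg L .
\]
Any such family is an $R$-basis of $\cP_R$, and
\begin{equation}\label{orth}
v\Bigl(\sum_Lb_Lm_L\Bigr)=\min_L\,(2\ord b_L+\deg L).
\end{equation}
\end{proposition}

\begin{proof}
Use induction on $|\alpha|$, and for fixed $|\alpha|$ on $\ell(L)$. If $\alpha=0$ take $m_L=\zeta_L$. If $\alpha\neq0$ is weakly increasing, then $L=\Phi L_1$ for some label $L_1$, and we take a constant multiple of $\Phi m_{L_1}$.

Otherwise choose any $i$ with $\alpha_i>\alpha_{i+1}$ and put $L_1=s_iL$. If $\omega_i\neq-2$, take a constant multiple of $\sigma_im_{L_1}$. If $\omega_i=-2$, then $L$ and $L_1$ are in the same class, and we take a constant multiple of
\[
s_im_{L_1}=\sigma_im_{L_1}+\frac{\tilde\kappa}{Z_i-Z_{i+1}}\,m_{L_1}.
\]
In both cases the vector lies in $\cP_R$. Its $\zeta_L$-coefficient is a nonzero constant, and all its other labels are shorter than $L$, because $s_i$ changes length by at most $1$. By \eqref{val} and Lemma \ref{deg}(v), its value under $v$ is at least $\deg L_1+\omega_i=\deg L$.

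In each polynomial degree, the transition matrices from $\{x^{\alpha}\otimes u_L\}$ to $\{\zeta_L\}$ and from $\{\zeta_L\}$ to $\{m_L\}$ are both unitriangular, for suitable orders. Their product has entries in $R$ and determinant $1$. So $\{m_L\}$ is an $R$-basis.

The inequality $\geq$ in \eqref{orth} is clear. For equality, choose a longest label $L$ among those attaining the minimum. The coefficient of $\zeta_L$ is $b_L$ plus contributions from longer labels, and these have strictly larger order than $b_L$.
\end{proof}

A bar will denote specialization at $t=0$. Let $\overline{M}_{\cC}$ be the span of the $\overline{m}_L$ with $L\in\cC$, and let $F^n$ be the span of those with $\deg L\geq n$. By \eqref{orth}, $F^n$ is the image of $\{f\in M_{\cC}:v(f)\geq n\}$. In particular it does not depend on the choice of the $m_L$. Now \eqref{val} gives
\begin{equation}\label{filt}
(Z_i-\xi_i)F^n\subset F^{n+2},\qquad \sigma_iF^n\subset F^{n+\omega_i}\quad\text{if }\omega_i\neq-2 .
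\end{equation}
It follows that the spaces $\overline{M}_{\cC}$ are the joint generalized eigenspaces of the $\theta_i$ and $Z_i$ in $\cP(\mu)$.

\section{Existence of eigenfunctions with prescribed symmetry}

Let $A$ be a row array. Number its nodes $B_N,B_{N-1},\ldots,B_1$ in reading order. Call $i$ an \emph{edge} if $B_i$ is the right neighbor of $B_{i+1}$ in a row. Let $S_A$ be the group generated by the $s_i$ with $i$ an edge.

The \emph{weight of $A$} is given by $a_i=a(B_i)$ and $\xi_i=\kappa c(B_i)$. To a matching $\varphi$ associate the pair $L_{\varphi}=(\alpha,C)$ with $\alpha_i=\delta(B_i)$ and $C_i=\varphi B_i$. Comparing the definitions shows that the labels with the weight of $A$ are exactly the $L_{\varphi}$ for which $\varphi$ has no defect. Moreover $\deg L_{\varphi}=\deg\varphi$.

Let $E(A)$ be the space of all $g\in\cP(\mu)$ that are fixed by $S_A$ and satisfy
\[
\theta_ig=\eta^{a(B_i)}g,\qquad Z_ig=\kappa c(B_i)g\qquad(1\leq i\leq N).
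\]
If $g$ satisfies these eigenvalue equations and $i$ is an edge, then $\sigma_ig=s_ig-g$. So invariance under $S_A$ means that $g$ is annihilated by the $\sigma_i$ at the edges.

\begin{proposition}\label{main}
For every $n$ we have $\dim(E(A)\cap F^n)\leq P_{\geq n}(A)$. If $A$ has pictures and $d$ is their largest degree, then
\[
\dim(E(A)\cap F^d)\geq P_{\geq d}(A)-X_{>d}(A).
\]
\end{proposition}

\begin{proof}
The plan is to make the edge conditions the first differential of a complex, and to compute the associated graded complex for a suitable filtration.

\emph{The complex.} For a set $S$ of edges, let $w_S$ be the longest element of the group generated by $\{s_i:i\in S\}$. It reverses each maximal run of nodes joined by edges of $S$. Let $\cC_S$ be the class, possibly empty, whose weight is the weight of $A$ permuted by $w_S$. Its elements are those pairs $w_SL_{\varphi}$ that are labels.

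For an edge $i\notin S$, let $\sigma_{S,i}$ be the product of intertwiners along a reduced word for $w_{S\cup\{i\}}w_S^{-1}$. Each factor exchanges two nodes of one row of $A$. Exactly one factor exchanges $B_i$ and $B_{i+1}$, and it has $\omega=1$. The others exchange nodes at distance at least $2$, and they have $\omega=0$. Thus $\sigma_{S,i}$ specializes to a map $\overline{M}_{\cC_S}\to\overline{M}_{\cC_{S\cup\{i\}}}$ which sends $F^n$ into $F^{n+1}$.

By the braid relations these maps form a commutative cube. With the usual signs they define a complex
\[
\cK^{j}=\bigoplus_{|S|=j}\overline{M}_{\cC_S}.
\]
Define the \emph{level} of $\overline{m}_L$, for $L\in\cC_S$, to be $\deg L-|S|$. The basis vectors of level at least $n$ span a subcomplex $\cK_{\geq n}$, and
\[
H^0(\cK_{\geq n})=F^n\cap\bigcap_{i\ \mathrm{edge}}\ker\sigma_i\ \supset\ E(A)\cap F^n .
\]

\emph{The filtration.} The length of a label depends only on $\alpha$. Let $\ell_A(L)$ be its minimum over the $S_A$-orbit of $\alpha$. The minimum is attained when $\alpha$ is weakly increasing on the index interval of each row.

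In the construction of Proposition \ref{basis}, for $L\in\cC_S$, choose $i$ to be an edge for as long as this is possible. The value $\omega_i=-2$ does not occur in these steps, since the contents in a row are distinct. Hence $m_L$ is a constant multiple of a product of edge intertwiners applied to some $m_{L_0}$ with $\ell(L_0)=\ell_A(L)$. Edge intertwiners preserve $\ell_A$. Therefore
\[
m_L=\zeta_L+\sum_{\ell_A(L')<\ell_A(L)}c_{L'}\zeta_{L'} .
\]

It follows that $\ell_A$ defines a finite filtration of $\cK_{\geq n}$ by subcomplexes. In the associated graded complex, $\sigma_{S,i}$ acts on the $\overline{m}_L$ by the coefficients with which it acts on the $\zeta_L$, evaluated at $t=0$. So the graded complex is a direct sum over the matchings $\varphi$. The summand for $\varphi$ has one basis vector for each $S$ such that $w_SL_{\varphi}$ is a label of level at least $n$.

\emph{The summands.} By Proposition \ref{grif} and Lemma \ref{deg}, a factor with $\omega=0$ takes labels to labels, preserves degrees, and has a unit coefficient. Only the exchange of $B_i$ and $B_{i+1}$ needs attention. There are three kinds of edges.
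\begin{itemize}
\item A \emph{descent}, where $\delta(B_{i+1})>\delta(B_i)$. Adjoining $i$ to $S$ does not affect the property of being a label. The coefficient is a unit and the degree rises by $1$, so the level is unchanged.
\item An \emph{ascent}, where $\delta(B_{i+1})<\delta(B_i)$. Again the property of being a label is unaffected. The coefficient vanishes at $t=0$ and the degree falls by $1$, so the level falls by $2$.
\item A \emph{tie}, where $\delta(B_{i+1})=\delta(B_i)$. Then $\varphi B_i$ and $\varphi B_{i+1}$ lie on adjacent diagonals of one component. The relative order of their indices in a label is therefore forced, so $\varphi$ determines whether $i\in S$.
\end{itemize}

If $\varphi$ has a descent $i$, its summand is the mapping cone of the isomorphism in direction $i$, and is acyclic. This remains true after truncation, since that isomorphism preserves levels.

If $\varphi$ has no descent, all differentials in its summand vanish. In this case a basis vector with $S=\emptyset$ is a picture, and its level is $\deg\varphi$. A basis vector with $S=\{i\}$ is of one of two kinds. Either $\varphi$ is a picture and $i$ is an ascent, and the level is $\deg\varphi-2$. Or $i$ is a tie and $\varphi$ is a crossed picture, and the level is $\deg\varphi-1$; here we use that exchanging adjacent equal entries of $\alpha$ does not change the sum defining the degree.

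\emph{The count.} Let $h^0$ and $h^1$ be the dimensions of the first two cohomology groups of the graded complex. The spectral sequence of the filtration gives
\[
h^0-h^1\leq\dim H^0(\cK_{\geq n})\leq h^0=P_{\geq n}(A).
\]
This proves the first assertion.

Now take $n=d$. No picture has degree $d+2$ or more, so $h^1=X_{>d}(A)$ and $H^0(\cK_{\geq d+2})=0$. The kernel of $\sigma_i$ is stable under every $Z_j$, because $\sigma_iZ_j=Z_{s_i(j)}\sigma_i$. By \eqref{filt}, $Z_j-\xi_j$ maps $H^0(\cK_{\geq d})$ into $H^0(\cK_{\geq d+2})=0$. Thus $H^0(\cK_{\geq d})$ consists of eigenvectors, and it equals $E(A)\cap F^d$.
\end{proof}

\section{Associated $W$-modules}

Let $A=A(\lambda)$, and let $p$ be a pair of adjacent rows in a component of $\lambda$. Let $j$ be the index of the first node of the lower row. The upper row then has the indices $j+1,\ldots,j+n$, where $n$ is its length. Put
\[
G_p=1+\sum_{l=1}^{n}(j,j+l).
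\]
The next computation is of the same kind as those in \cite[Section 2]{D1}.

\begin{lemma}\label{garnir}
The operator $G_p$ maps $E(A)\cap F^d$ into $E(A_p(\lambda))\cap F^{d+1}$ for every $d$.
\end{lemma}

\begin{proof}
For $g\in E(A)$ put $g_q=\sigma_{j+q-1}\cdots\sigma_jg$, where $0\leq q\leq n$. The $q$th factor moves $B_j$ past a node whose content is larger by $n-q+1$. It therefore acts as $s_{j+q-1}+\frac1{n-q+1}$. It has $\omega=0$ for $q<n$ and $\omega=1$ for $q=n$. So $g_n$ is an eigenvector with the weight of $A_p(\lambda)$, and $g\in F^d$ implies $g_n\in F^{d+1}$.

Let $y_0=g$ and $y_l=(j,j+l)g$. Since $g$ is symmetric in the indices of the upper row, $s_{j+q}y_q=y_{q+1}$ and $s_{j+q}y_l=y_l$ for $l<q<n$. Induction on $q$ gives
\[
g_q=y_q+\frac{1}{n-q+1}\sum_{l<q}y_l .
\]
Hence $g_n=G_pg$. This vector is symmetric in $j,\ldots,j+n$, and it retains the symmetries of the other rows of $A_p(\lambda)$.
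\end{proof}

\begin{lemma}\label{mult}
The multiplicity $m(\lambda,\mu)$ is the dimension of
\[
\{g\in E(A):G_pg=0\text{ for all }p\}.
\]
\end{lemma}

\begin{proof}
Consider the vectors $g$ in a $W$-module that are fixed by $S_A$ and satisfy $\theta_ig=\eta^{a(B_i)}g$. In $V^{\lambda}$ they form a line, on which $J_i$ acts by $c(B_i)$.

Such a vector lies in the $\lambda$-isotypic component if and only if all $G_p$ annihilate it. This classical fact follows from Schur--Weyl duality, applied to each color. The row-symmetric vectors form a weight space, the $G_p$ are nonzero multiples of the simple raising operators, and the highest weight vectors correspond to the isotype $\lambda$.

For a vector $g$ of this kind in the $\lambda$-isotypic component of $\cP(\mu)$, formula \eqref{Z} gives $x_i\cD_ig=r(Z_i-\kappa c(B_i))g$. So $g$ is singular if and only if $g\in E(A)$. The singular elements form a $W$-module, and each copy of $V^{\lambda}$ in it contributes one line of such vectors.
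\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The upper bound follows from Lemma \ref{mult} and Proposition \ref{main}. For the lower bound apply $\bigoplus_pG_p$ to $E(A)\cap F^d$. This space has dimension at least $P_{\geq d}(A)-X_{>d}(A)$. By Lemma \ref{garnir} and Proposition \ref{main}, the image has dimension at most $\sum_pP_{>d}(A_p(\lambda))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rows}]
There are no pairs $p$. In the defect $(B,B')$ of a crossed picture, $B'$ is the left neighbor of $B$ and the drops are equal. Hence $c(\varphi B')=c(\varphi B)-1$, so $\varphi B'$ lies below $\varphi B$. This is impossible for $\mu$, and therefore $X(A)=0$.

Suppose next that $\varphi B'$ is the right neighbor of $\varphi B$ and $\delta(B)=\delta(B')$. Then $a(B')=a(B)$ and $c(B')=c(B)+1$. So $B$ precedes $B'$, and the pair is not a defect. Thus the pictures are exactly the matchings described in the theorem, and Theorem \ref{general} applies.
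\end{proof}

We turn to the scalar case. Here a matching is an enumeration of the nodes by the numbers $q(B)=c(\varphi B)\in\{0,\ldots,N-1\}$. If $\kappa<0$, the drop increases weakly along a row of $A$ exactly when $q$ increases along it. As a first application we recover the existence theorem of \cite{D1}, together with multiplicity one \cite{D2}.

\begin{proposition}
Let $r=1$ and $\kappa=-m/e$, where $m\geq1$, $e\geq2$ and $\gcd(m,e)=1$. Let $\lambda=(se-1,(e-1)^l,\rho)$, where $s\geq1$, $l\geq0$ and $1\leq\rho\leq e-1$. Then $m(\lambda,(N))=1$.
\end{proposition}

\begin{proof}
Here $\delta=\frac me(q-c)$. The reading order is a picture of $A(\lambda)$, with drop $0$ on the first row and $m(s+j-2)$ on row $j\geq2$.

In a picture of any array, suppose $q(B')=q(B)+1$ and $B'$ precedes $B$. The drop must then increase strictly from $B$ to $B'$, and $q\equiv c\pmod e$. Hence $c(B)\geq c(B')+e-1$.

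In $A(\lambda)$, a node in a later row exceeds the first content of an earlier row by at most $e-2$. So no step of the enumeration goes from a later row to an earlier one, and the reading order is the only picture.

Let $p$ be the pair of rows $j$ and $j+1$. In $A_p(\lambda)$ the same bound holds whenever the earlier row is among the first $j$. A picture would therefore begin with these rows, in order. The first node of row $j$ would then have $q\equiv1-j\pmod e$, whereas its content is $-j$. So $A_p(\lambda)$ has no picture. There are no crossed pictures, and both bounds in Theorem \ref{general} equal $1$.
\end{proof}

\begin{theorem}\label{scalar}
Let $\mu=((N),\emptyset,\ldots,\emptyset)$.
\begin{enumerate}
\item[(i)] Suppose $\kappa$ is not a singular value of $S_N$. If each component of $\lambda$ has at most one row and $A(\lambda)$ has a picture, then $m(\lambda,\mu)=1$. In all other cases $m(\lambda,\mu)=0$.
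\item[(ii)] Let $r=3h$, $N=4h$ and $\kappa=-\frac12$. For $0\leq j<h$ put $y_{3j}=y_{3j+2}=-4j$ and $y_{3j+1}=-4j-1$, and let $k_a=y_a/2-a/r$ for $0\leq a<r$. If
\[
\lambda=\bigl((1),(1),(2),\ \ldots,\ (1),(1),(2)\bigr),
\]
then $m(\lambda,\mu)=2^h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $U$ be an irreducible $W$-module of singular polynomials. Let $n$ be the least order of vanishing of its elements at $o=(1,\ldots,1)$. For $f\in U$, the terms of $\cD_if$ that come from reflections outside $S_N$ vanish to order at least $n$ at $o$. Hence the Taylor term of degree $n$ of $f$ is singular for $S_N$, and so $n=0$.

Thus evaluation at $o$ is a nonzero $S_N$-invariant functional on every such $U$. It follows that $m(\lambda,\mu)$ is at most the dimension of the space of $S_N$-invariant functionals on $V^{\lambda}$. This dimension is $1$ if every component of $\lambda$ has at most one row, and $0$ otherwise. Now apply Theorem \ref{rows}.

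(ii) Give each node the \emph{height} $y(B)=y_{a(B)}+c(B)$. Then $\delta=a+r(q-y)/2$. A picture is therefore an enumeration with $q\equiv y\pmod 2$ and $q\geq y$ that respects the order in each row and has one further property. At each step the height either decreases, or increases by $1$ without a decrease of color.

Group $j$ consists of the nodes $U$ and $V$ of colors $3j$ and $3j+1$, and the row $T,T'$ of color $3j+2$. The heights of $U,V,T,T'$ are $-4j$ plus $0,-1,0,1$ respectively. No step can lead from a later group to an earlier one, so the groups are enumerated in order. Within a group the possible orders are $U,V,T,T'$ and $T,T',U,V$. Hence there are $2^h$ pictures.

It remains to show that they all have the same degree. A pair of nodes with positions $q>q'$ contributes to \eqref{degphi} the terms $\nu\bigl(r(n'-\frac{q-q'}{2})\bigr)$, where $n=rn'$. If the nodes are in different groups, their drops differ by more than $r(\frac{q-q'}{2}+1)$. So every positive $n'$ that gives a nonzero term is in range, and the contribution depends only on $q$ and $q'$.

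Within a group the two orders have the drops
\[
(0,\,r+1,\,r+2,\,r+2)\qquad\text{and}\qquad(2,\,2,\,r,\,2r+1),
\]
up to an additive constant. In each case exactly three terms occur. They have $n'=1$ and $q-q'=1,2,3$, so their sum is $1-2+1=0$. Therefore the two bounds in Theorem \ref{rows} coincide.
\end{proof}

\section{Conclusion}

To decide whether $\cP(\mu)$ has singular polynomials of isotype $\lambda$, one lists the pictures of $A(\lambda)$. If there are none, the answer is no. If there are some, and each component of $\lambda$ and $\mu$ has at most one row, the answer is yes. The polynomials then have degree $\sum_B\delta(B)$.

Tensoring with the character of $W$ that is the sign on $S_N$ and is trivial on the $\theta_i$ transposes all diagrams and replaces $\kappa$ by $-\kappa$. So Theorem \ref{rows} also holds with columns in place of rows. When $\mu$ has at most one row in each component, Proposition \ref{main} moreover shows that $E(A)\neq0$ exactly when $A$ has a picture, for every row array $A$. This settles the existence of joint eigenfunctions with these prescribed symmetries at all parameter values.

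As observed in \cite{D1}, a $W$-module of scalar singular polynomials generates an ideal that is stable under the Dunkl operators. The module can be recovered as the part of lowest degree of this ideal. In the situation of Theorem \ref{scalar}(ii), the polynomial representation therefore has a family of distinct submodules parametrized by a projective space of dimension $2^h-1$. This happens already for $G(3,1,4)$. For the symmetric groups, by contrast, there are only finitely many submodules \cite{D2}.

Two questions remain open. The first is the exact value of $m(\lambda,\mu)$ in Theorem \ref{rows} when the pictures have different degrees. The second is a necessary and sufficient condition for general shapes. There a picture does not suffice: for $r=1$, $\lambda=(1,1)$, $\mu=(2)$ and $\kappa=-1$ there is one picture and no singular polynomial. In the scalar case, Theorems \ref{rows} and \ref{scalar} confine the existence question to the singular values of $S_N$ and to isotypes having a component with more than one row.

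\end{document}
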